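\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\K}{\widetilde K}
\newcommand{\R}{\mathbb R}
\newcommand{\FR}{\mathrm{F}\R}

\begin{document}

\title{Only virtually free groups are $k$-systolic for all $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a group which is $k$-systolic for every $k$ is virtually free. For a one-ended group we bound $k$ linearly in the size of a presentation and in the orders of the finite subgroups, independently of the dimension of the complex. The same method gives a fixed point theorem: a Kazhdan group, or a finitely presented group with property $\FR$, stabilizes a simplex in every finite-dimensional $k$-systolic complex on which it acts, once $k$ is large enough.
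\end{abstract}

\maketitle

\section{Introduction}

A simply connected simplicial complex is $k$-systolic if its vertex links are flag and contain no induced cycles of length $4,\dots,k-1$. Januszkiewicz and \'Swi\k{a}tkowski \cite{JS06} and Haglund \cite{Haglund} brought this condition to group theory as a combinatorial upper curvature bound. A group is called \emph{$k$-systolic} if it acts properly and cocompactly on such a complex. The value $k=6$ plays the role of nonpositive curvature, and the curvature becomes more negative as $k$ grows.

One thus obtains a decreasing sequence of classes of groups. From $k=7$ on they consist of hyperbolic groups, and each of them contains groups of arbitrarily large cohomological dimension \cite{JS06}. Several obstructions to being $6$-systolic are known, coming from filling invariants \cite{JS07} and from the study of particular triangle groups \cite{PS,KSS}. They exclude a group from all the classes at once, and so do not tell how far down the sequence a $7$-systolic group can stay. To our knowledge the intersection of the classes had not been determined.

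\subsection{Main results and key ideas}

Trees are $k$-systolic for every $k$. We prove that they account for the whole intersection.

\begin{thm}\label{thm:main}
A group is $k$-systolic for every $k\geq 6$ if and only if it is finitely generated and virtually free.
\end{thm}

The difficulty is that the complex changes with $k$, and that the group controls neither its dimension nor its vertex degrees. Passing to a limit of the complexes is not enough, because one-ended groups can act freely on infinite-dimensional complexes which are $k$-systolic for all $k$, see Example~\ref{ex:infinite}. We deduce Theorem~\ref{thm:main} from an explicit bound which does not involve the complex. It requires neither local finiteness nor cocompactness, and therefore applies to subgroups of $k$-systolic groups as well.

\begin{restatable}{thm}{BoundThm}\label{thm:bound}
Let $G$ be a one-ended group which is the fundamental group of a finite simplicial $2$-complex with $T$ triangles. If $G$ acts on a finite-dimensional $k$-systolic complex with simplex stabilizers of order at most $N$, then $k\leq 216\,NT$.
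\end{restatable}

For groups with fixed points on trees we can drop all assumptions on stabilizers. Recall that a group has \emph{property $\FR$} if each of its isometric actions on a real tree has a fixed point.

\begin{restatable}{thm}{FixedThm}\label{thm:fixed}
Let $G$ be a finitely presented group with property $\FR$, or a discrete group with Kazhdan's property (T). Then there is an integer $k$ such that every action of $G$ on a finite-dimensional $k$-systolic complex stabilizes a simplex.
\end{restatable}

In particular, all homomorphisms from $G$ to $k$-systolic groups have finite image. Earlier fixed point theorems concern special groups and hold already for $k=6$. Chepoi and Osajda \cite{CO} proved one for finite groups, and Karrer, Schwer and Struyve \cite{KSS} proved one for the triangle groups $(2,4,5)$ and $(2,5,5)$.

We add two remarks on sharpness. First, for torsion-free groups Theorem~\ref{thm:bound} is optimal up to the constant. A closed orientable surface of genus $g\geq 1$ can be glued from $4g-2$ triangles with a single vertex. The universal cover is then $k$-systolic for $k=12g-6$, while the second barycentric subdivision of the surface is a simplicial complex with $12k$ triangles. Second, the integer $k$ in Theorem~\ref{thm:fixed} has to depend on $G$. Indeed, for $k\geq6$ the triangle group $(2,3,k)$ has property $\FR$ and acts properly on the triangulated plane with $k$ triangles at each vertex.

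\subsection{Strategy of proof}

Write $G=\pi_1K$ for a finite $2$-complex $K$ with universal cover $\K$, and let $G$ act on a $k$-systolic complex $Y$. Our aim is to find an equivariant map $\K\to Y$ which misses all vertices of $Y$.

We first count defects on minimal surfaces spanned by geodesic triangles, in the manner of \cite{Elsner,KSS}. Every vertex of such a surface lies in at most nine triangles. Consequently a geodesic triangle can wind around a vertex of $Y$ only if it makes an angle comparable to $k$ somewhere, where angles are distances in links. This reduces our aim to bounding finitely many angles, which we express by saying that the action has a \emph{tame framing}.

For Theorem~\ref{thm:bound} we cut $\K$ along the places where the angles are large. This produces tracks in the sense of Dunwoody \cite{Dunwoody} and an action on a tree with finite edge stabilizers. A fixed vertex of that tree yields a tame framing. The bound is linear in $T$ because each triangle has at most three \emph{exceptional} vertices, the only ones at which the cuts on its sides might fail to match. The idea of matching paths along triangles away from a number of places controlled by the presentation is due to Rips and Sela \cite{RS} and Delzant \cite{Delzant}, and was combined with angles by Dahmani \cite{Dahmani}. For Theorem~\ref{thm:fixed} we obtain a tame framing from a limit argument in the style of Bestvina and Paulin \cite{Bestvina,Paulin}. Related statements, in which maps are lifted from deep Dehn fillings or small cancellation quotients, can be found in \cite{AL} and \cite[Section~5]{CFH}.

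Missing the vertices says little if the complex has large dimension. The last step, which makes all constants independent of the dimension, is to turn higher-dimensional simplices into vertices. The simplices of dimension at least $j$ of a $k$-systolic complex $X$ are the vertices of a $k$-large complex $F_j$, and a map to $F_j$ which misses the vertices gives a map to $F_{j+1}$. Neither $K$ nor $k$ changes in this process. As $F_j$ is empty for $j>\dim X$, we reach a contradiction.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects the facts about systolic complexes that we quote. Angles and exceptional vertices are studied in Section~\ref{sec:angles}. In Section~\ref{sec:avoid} we show that a tame framing gives a map which misses the vertices. Tame framings are constructed for one-ended groups in Section~\ref{sec:oneended} and for groups with property $\FR$ in Section~\ref{sec:FR}. Section~\ref{sec:face} deals with the complexes $F_j$, and the three theorems are proved in Section~\ref{sec:proof}.

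\section{Preliminaries}\label{sec:prelim}

All complexes and all actions on them are simplicial. Complexes need not be locally finite. The stabilizer of a simplex is its setwise stabilizer.

\subsection{Systolicity}

The distance $d(x,y)$ between two vertices is the least length of an edge path joining them, and a \emph{geodesic} is an edge path of this length. A \emph{cycle} is an embedded closed edge path of length at least three. A \emph{diagonal} of a cycle is an edge between two of its nonconsecutive vertices. We write $Y_v$ for the link of a vertex $v$ in a complex $Y$.

Let $k\geq6$. A complex is \emph{$k$-large} if it is flag and every cycle of length $m$ with $4\leq m<k$ has a diagonal. It is \emph{$k$-systolic} if it is connected, simply connected and has $k$-large vertex links. We say \emph{systolic} for $6$-systolic. Full subcomplexes and vertex links of $k$-large complexes are $k$-large. Hence the universal cover of a connected $k$-large complex is $k$-systolic.

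\begin{prop}[Global properties, {\cite[Prop.~1.4 and Thm.~2.1]{JS06}}]\label{prop:global}
Every $k$-systolic complex is $k$-large. There is a universal constant $\delta$ such that the $1$-skeleton of every $7$-systolic complex is $\delta$-hyperbolic.
\end{prop}

\begin{lemma}[Short loops]\label{lem:short}
In a $k$-large complex every closed edge path of length less than $k$ is null-homotopic.
\end{lemma}
\begin{proof}
For length at most three this follows from flagness. A longer path has a repeated vertex or a diagonal. In both cases it splits into two shorter closed paths, and we conclude by induction.
\end{proof}

\subsection{Minimal surfaces}

Filling a cycle with as few triangles as possible gives the following.

\begin{lemma}[Minimal surfaces, {\cite[Lemmas~1.6 and~1.7]{JS06}}]\label{lem:surface}
For every cycle $C$ in a systolic complex $Y$ there are a triangulated disc $\Delta$ and a simplicial map $\Delta\to Y$ which is injective on each simplex and takes $\partial\Delta$ isomorphically to $C$, such that each interior vertex of $\Delta$ lies in at least six triangles.
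\end{lemma}

We call such a disc $\Delta$ a \emph{minimal surface} for $C$.

\subsection{Defect}

Suppose a vertex of $\Delta$ lies in exactly $n$ triangles. Its \emph{defect} is $6-n$ if it is an interior vertex and $3-n$ otherwise. In a minimal surface the interior vertices have defect at most $0$ and the boundary vertices have defect at most $2$. The next statement is taken from \cite[Fact~3.1 and Lemma~3.2]{Elsner}, in the form given in \cite[Section~2]{KSS}.

\begin{prop}[Sums of defects]\label{prop:GB}
Let $\Delta$ be a minimal surface.
\begin{enumerate}
\item The defects of all vertices of $\Delta$ add up to $6$.
\item If a path in $\partial\Delta$ is a geodesic of $\Delta$, then the defects of its inner vertices add up to at most $1$.
\end{enumerate}
\end{prop}

Item (2) applies to every boundary path which maps to a geodesic of $Y$, because simplicial maps do not increase distances.

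\section{Angles in systolic complexes}\label{sec:angles}

Throughout this section $Y$ is a systolic complex. We show that large angles occur only at vertices which geodesics cannot avoid, and compare the angles along the three sides of a triangle.

\subsection{Geodesic triangles}

A \emph{geodesic triangle} is a closed edge path of positive length which is divided into at most three geodesics. The points of division are its \emph{corners}.

\begin{lemma}[Bounding degrees]\label{lem:degree}
Let $\Delta$ be a minimal surface for a geodesic triangle which is a cycle. Then each corner lies in at most $4$ triangles of $\Delta$, and each vertex of $\Delta$ lies in at most $9$.
\end{lemma}
\begin{proof}
Fix a vertex $w$ of $\Delta$. We bound the sum of the defects of all other vertices and apply Proposition~\ref{prop:GB}. If $w$ is a corner, this sum is at most $2\cdot2+3$. So $w$ has defect at least $-1$ and lies in at most $4$ triangles. If $w$ is an inner vertex of a side, it divides that side into two geodesics, and the sum is at most $3\cdot2+4$. So $w$ lies in at most $7$ triangles. If $w$ is an interior vertex, the sum is at most $3\cdot2+3$, and $w$ lies in at most $9$ triangles.
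\end{proof}

\begin{definition}[Projections and angles]
Let $v$ be a vertex of $Y$. For a set $A$ of neighbors of $v$ let $\diam_vA\in[0,\infty]$ be its diameter in the edge path metric of $Y_v$. For a vertex $x\neq v$ let $\pi_v(x)$ be the set of neighbors of $v$ which lie on a geodesic from $v$ to $x$. The \emph{angle} at $v$ between $x,y\neq v$ is
\[
\angle_v(x,y)=\diam_v\big(\pi_v(x)\cup\pi_v(y)\big).
\]
\end{definition}

The sets $\pi_v(x)$ are nonempty, so angles at $v$ satisfy the triangle inequality.

\begin{lemma}[Large angles]\label{lem:angle}
If some geodesic from $x$ to $y$ misses $v$, then $\angle_v(x,y)\leq4$. In particular $\diam_v\pi_v(x)\leq4$ for all $x\neq v$.
\end{lemma}
\begin{proof}
Let $\gamma$ be such a geodesic and let $a\in\pi_v(x)$ and $b\in\pi_v(y)$ be distinct. Choose a geodesic $\alpha$ from $v$ to $x$ through $a$ and a geodesic $\beta$ from $v$ to $y$ through $b$. If $\alpha$ and $\beta$ share a vertex other than $v$, then their segments up to the first such vertex form a cycle. Otherwise their segments up to their first vertices on $\gamma$, together with a segment of $\gamma$, form a cycle. In both cases the cycle is a geodesic triangle with a corner at $v$. By Lemma~\ref{lem:degree} the triangles at this corner give a path of length at most $4$ from $a$ to $b$ in $Y_v$. The same argument for the pairs $(x,x)$ and $(y,y)$ bounds the distances within $\pi_v(x)$ and within $\pi_v(y)$.
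\end{proof}

\subsection{Exceptional vertices}

\begin{lemma}[Equal projections]\label{lem:equal}
Suppose that $u$ lies on every geodesic from $x$ to $y$, and that $v\neq u$ lies on some geodesic from $x$ to $u$. Then $\pi_v(y)=\pi_v(u)$.
\end{lemma}
\begin{proof}
We have $d(x,y)=d(x,v)+d(v,u)+d(u,y)$. Thus every geodesic from $v$ to $u$ extends to a geodesic from $v$ to $y$. Conversely, every geodesic from $v$ to $y$ is the final segment of a geodesic from $x$ to $y$, and so passes through $u$.
\end{proof}

\begin{definition}[Exceptional vertices]
A vertex $v\notin\{x,y,z\}$ is \emph{exceptional} for the triple $x,y,z$ if the sets $\pi_v(x)$, $\pi_v(y)$, $\pi_v(z)$ are pairwise distinct and one of the angles $\angle_v(x,y)$, $\angle_v(y,z)$, $\angle_v(z,x)$ exceeds $8$.
\end{definition}

\begin{prop}[Counting exceptional vertices]\label{prop:three}
Every triple of vertices has at most three exceptional vertices.
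\end{prop}
\begin{proof}
Consider the vertices which lie on all geodesics from $x$ to $y$ and on all geodesics from $x$ to $z$. They lie on a common geodesic starting at $x$. Let $u_x$ be the one farthest from $x$, and define $u_y$ and $u_z$ in the same way.

Let $v$ be exceptional. By the triangle inequality two of the three angles at $v$ exceed $4$, say $\angle_v(x,y)$ and $\angle_v(x,z)$. By Lemma~\ref{lem:angle} the vertex $v$ is among those considered in the definition of $u_x$. If $v\neq u_x$, then Lemma~\ref{lem:equal} gives $\pi_v(y)=\pi_v(u_x)=\pi_v(z)$, which is excluded. So every exceptional vertex is one of $u_x,u_y,u_z$.
\end{proof}

\section{Maps which miss the vertices}\label{sec:avoid}

The following notation is in force for the rest of the paper.

\begin{notation}\label{not:K}
Let $K$ be a finite connected simplicial complex of dimension at most two, with $T$ triangles. Let $G=\pi_1K$ and let $\K$ be the universal cover. Then $G$ acts freely on the set of simplices of $\K$. The letters $p,q,r$ denote vertices of $\K$. For a complex $Y$ we write $Y^\circ$ for the space obtained from its geometric realization by removing the vertices.
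\end{notation}

\begin{definition}[Tame framings]
Let $G$ act on a systolic complex $Y$. A \emph{framing} assigns equivariantly to each vertex $p$ of $\K$ an oriented edge $(f(p),\xi(p))$ of $Y$. For a vertex $v$ of $Y$ put
\[
\Pi_v(p)=\begin{cases}\pi_v(f(p))&\text{if }v\neq f(p),\\ \{\xi(p)\}&\text{if }v=f(p).\end{cases}
\]
The framing is \emph{$M$-tame} if $\diam_v\big(\Pi_v(p)\cup\Pi_v(q)\big)\leq M$ for every edge $pq$ of $\K$ and every vertex $v$ of $Y$.
\end{definition}

In the remainder of this section we assume that $Y$ is $k$-systolic, that $M\geq5$ and that $k>3M$. In particular $k>M+9$.

The points of $Y$ whose barycentric coordinate at $v$ equals $3/4$ form a copy of $Y_v$ inside $Y^\circ$. If $a$ and $b$ are at distance at most $M$ in $Y_v$, then the \emph{turn} $t_v(a,b)$ is the homotopy class of an edge path of length at most $M$ from $a$ to $b$ in this copy. By Lemma~\ref{lem:short} it is well defined, and
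\begin{equation}\label{eq:turn}
t_v(a,b)\,t_v(b,c)=t_v(a,c)\qquad\text{whenever }\diam_v\{a,b,c\}\leq M.
\end{equation}
Call a closed edge path $C$ \emph{narrow} if for every vertex $v$ the set of vertices joined to $v$ by an edge of $C$ has diameter at most $M$ in $Y_v$. The \emph{bypass} of a narrow path $C$ is the loop in $Y^\circ$ which runs along the middle halves of the edges of $C$ and connects consecutive ones by turns.

\begin{lemma}[Bypasses of triangles]\label{lem:bypass}
The bypass of a narrow geodesic triangle $C$ is null-homotopic in $Y^\circ$.
\end{lemma}
\begin{proof}
We use induction on the length of $C$. If the length is two, the bypass runs along a segment and back. For longer paths there are two cases.

\emph{Case 1: $C$ passes twice through a vertex $v$.}
Split $C$ at $v$ into closed paths $C_1$ and $C_2$ of positive length. Neither is a geodesic, so each has a corner of $C$ in its interior, and therefore each has at most two. Thus $C_1$ and $C_2$ are shorter narrow geodesic triangles. Suppose that $C_i$ leaves $v$ through $a_i$ and returns through $b_i$. By induction the corresponding part of the bypass of $C$ is homotopic, relative to its endpoints, to $t_v(a_i,b_i)$. So the bypass of $C$ is homotopic to
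\[
t_v(a_1,b_1)\,t_v(b_1,a_2)\,t_v(a_2,b_2)\,t_v(b_2,a_1),
\]
which is trivial by \eqref{eq:turn}.

\emph{Case 2: $C$ is a cycle.}
Take a minimal surface $\Delta$ for $C$ and remove all points having a barycentric coordinate larger than $3/4$. What remains is a disc with one hole for each interior vertex, and it maps to $Y^\circ$. By Lemma~\ref{lem:degree} the frontier of each removed piece maps to an edge path of length at most $9$ in a link. For an interior vertex this path is closed, hence null-homotopic by Lemma~\ref{lem:short}. For a boundary vertex it is homotopic to the turn with the same endpoints, because $M+9<k$. So the holes can be filled in $Y^\circ$, and the outer boundary is homotopic to the bypass of $C$.
\end{proof}

\begin{prop}[Missing the vertices]\label{prop:avoid}
Let $M\geq5$ and $k>3M$. If an action of $G$ on a $k$-systolic complex $Y$ has an $M$-tame framing, then there is a continuous equivariant map $\K\to Y^\circ$.
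\end{prop}
\begin{proof}
Send $p$ to the point $\xi(p)$ in the copy of $Y_{f(p)}$. For each edge $pq$ choose equivariantly a geodesic $\gamma_{pq}$ between $f(p)$ and $f(q)$. The neighbors of any vertex $v$ along $\gamma_{pq}$ lie in $\Pi_v(p)\cup\Pi_v(q)$. We can therefore send $pq$ to a path which turns from $\xi(p)$ to the first edge of $\gamma_{pq}$, follows the middle halves of the edges of $\gamma_{pq}$ with turns between them, and finally turns to $\xi(q)$. If $f(p)=f(q)$, this path is the single turn from $\xi(p)$ to $\xi(q)$.

Let $pqr$ be a triangle of $\K$. For every $v$ the set $\Pi_v(p)\cup\Pi_v(q)\cup\Pi_v(r)$ has diameter at most $M$. So $C=\gamma_{pq}\gamma_{qr}\gamma_{rp}$ is narrow, and \eqref{eq:turn} allows us to merge consecutive turns in the image of the boundary of $pqr$. If $C$ has length zero, this shows that the image is null-homotopic. Otherwise the image is homotopic to the bypass of $C$, which is null-homotopic by Lemma~\ref{lem:bypass}. We extend the map over one triangle in each orbit, and then over all of $\K$ by equivariance.
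\end{proof}

\section{Tame framings for one-ended groups}\label{sec:oneended}

In this section $G$ is one-ended and acts on a systolic complex $Y$ with vertex stabilizers of order at most $N$. Since $G$ is not free we have $T\geq1$. We put $M=72NT$ and construct an $M$-tame framing. One-endedness is used only through the following standard consequence: $G$ is infinite, and every action of $G$ on a tree with finite edge stabilizers has a fixed point.

\subsection{The setup}

Among all equivariant maps $f$ from the vertices of $\K$ to the vertices of $Y$ we choose one which minimizes
\begin{equation}\label{eq:length}
\sum_{pq}d(f(p),f(q)),
\end{equation}
where the sum runs over representatives of the orbits of edges of $\K$. For each $p$ we attach to $Y$ a new vertex, also called $p$, and a single edge from it to $f(p)$. The resulting complex $Y^+$ is systolic, since the links of $Y$ only acquire isolated vertices. Projections and angles are now taken in $Y^+$, and $u,v$ always denote vertices of $Y$. Thus $\pi_v(p)=\{p\}$ if $v=f(p)$, and $\pi_v(p)=\pi_v(f(p))$ otherwise.

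Let $\mathcal P_v$ be the family of all sets $\pi_v(p)$. Let $\mathcal E_v\subseteq\mathcal P_v$ consist of the sets $\pi_v(p)$ for which $p$ belongs to a triangle $pqr$ of $\K$ such that $v$ is exceptional for $p,q,r$. We write $\equiv$ for the equivalence relation on $\mathcal P_v$ generated by
\[
A\equiv B\qquad\text{if }A,B\in\mathcal E_v\text{ and }\diam_v(A\cup B)\leq8.
\]

\begin{lemma}[Bounding classes]\label{lem:class}
The union of the sets in an equivalence class of $\mathcal P_v$ has diameter at most $M$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:three} there are at most $3T$ orbits of pairs consisting of a triangle of $\K$ and one of its exceptional vertices. The stabilizer of $v$ has order at most $N$, so $v$ is exceptional for at most $3NT$ triangles. Hence $|\mathcal E_v|\leq9NT$. Two distinct equivalent sets are therefore connected by a chain of fewer than $9NT$ generating relations, and their union has diameter at most $8\cdot9NT=M$. A single set has diameter at most $4$ by Lemma~\ref{lem:angle}.
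\end{proof}

\begin{definition}[Cuts]
An edge $pq$ of $\K$ is \emph{cut at $v$} if $\angle_v(p,q)>8$ and $\pi_v(p)\not\equiv\pi_v(q)$.
\end{definition}

This notion is $G$-invariant. For fixed $v$ it depends only on the two sets $\pi_v(p)$ and $\pi_v(q)$.

\begin{lemma}[Properties of cuts]\label{lem:cuts}
Let $pq$ be an edge of $\K$. In (3) and (4) let $pqr$ be a triangle.
\begin{enumerate}
\item If $pq$ is cut at $v$, then $v$ lies on every geodesic of $Y^+$ from $p$ to $q$. If it is not cut at $v$, then $\angle_v(p,q)\leq M$.
\item The edge $pq$ is cut at $f(p)$ and at $f(q)$.
\item If $pq$ is cut at $v$ and $qr$ is not, then $\pi_v(q)\equiv\pi_v(r)$ and $pr$ is cut at $v$.
\item Suppose that $pq$ and $pr$ are cut at $v$, and that $pq$ is cut at a vertex $u$ with $d(p,u)<d(p,v)$. Then $pr$ is cut at $u$ and $qr$ is not.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from Lemmas~\ref{lem:angle} and~\ref{lem:class}. It implies (2), because $p$ is isolated in the link of $f(p)$ and so $\angle_{f(p)}(p,q)=\infty$.

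Item (3) is clear if $\pi_v(q)=\pi_v(r)$, so assume otherwise. We have $\pi_v(p)\neq\pi_v(q)$ since $pq$ is cut at $v$. We also have $\pi_v(p)\neq\pi_v(r)$, since otherwise $qr$ would be cut at $v$ as well. Hence $v$ is exceptional for $p,q,r$, and all three sets lie in $\mathcal E_v$. A side of this triangle is then cut at $v$ if and only if its two sets are inequivalent. Both claims follow.

In (4) the vertex $u$ lies on a geodesic from $p$ to $v$ by (1). Lemma~\ref{lem:equal} gives $\pi_u(q)=\pi_u(v)=\pi_u(r)$, which implies the assertion.
\end{proof}

\subsection{The dual tree}

On each edge $pq$ of $\K$ we place one interior point, called a \emph{mark}, for every vertex $v$ at which $pq$ is cut. We give it the \emph{label} $v$, and order the marks as their labels occur on a geodesic from $p$ to $q$. The first label is $f(p)$ and the last is $f(q)$. Different marks on one edge have different labels.

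Consider a triangle $pqr$. By Lemma~\ref{lem:cuts}(3) a label which occurs on its boundary occurs on two or three sides. We say that it has \emph{type $p$} if it occurs exactly on $pq$ and $pr$, and that it is \emph{central} if it occurs on all three sides. By Lemma~\ref{lem:cuts}(4), every label which precedes a central label or a label of type $p$ on the way from $p$ to $q$ has type $p$. The analogous statement holds from the other end. So there is at most one central label, and along $pq$ we meet first the labels of type $p$, then the central label if there is one, and then the labels of type $q$. The labels of type $p$ appear in the same order on $pq$ and on $pr$, namely by their distance from $p$.

It follows that we can join the marks with equal labels inside $pqr$ by pairwise disjoint arcs and at most one tripod. We do so equivariantly. A \emph{web} is a component of the union of all marks, arcs and tripods. All marks of a web have the same label, so its stabilizer is finite.

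Choose equivariantly small disjoint regular neighborhoods of the webs. The components of their frontiers are called \emph{tracks}, and the components of the complement of their union are called \emph{regions}. Let $\mathcal T$ be the bipartite graph whose vertices are the webs and the regions, with one edge for each track, joining the web and the region on its two sides. The tracks are disjoint and bicollared, and $\K$ is simply connected. Hence every track separates $\K$, and $\mathcal T$ is a tree. The group $G$ acts on $\mathcal T$ without inversions and with finite edge stabilizers.

Let $R_p$ be the region containing $p$. On each edge at $p$ the first mark has label $f(p)$, and in each triangle at $p$ these marks are joined. So $R_p$ is a small neighborhood of $p$ which contains no other vertex of $\K$. In particular its stabilizer is trivial.

Let $t$ be a track bordering a web with label $v$. Each point in which $t$ meets an edge $pq$ lies next to a mark of this web. We assign to the point the set $\pi_v(p)$ if it lies on the side of the mark facing $p$, and $\pi_v(q)$ otherwise.

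\begin{lemma}[Directions of tracks]\label{lem:track}
All sets assigned to points of a track $t$ are equivalent. Moreover, every edge $pq$ of $\K$ traces the geodesic of $\mathcal T$ from $R_p$ to $R_q$.
\end{lemma}
\begin{proof}
Consider an arc of $t$ in a triangle $pqr$, joining the sides $pq$ and $pr$, say. If both its endpoints face $p$, they are assigned the same set. Otherwise the arc runs along the far side of an arc of the web whose label $v$ has type $p$. Then its endpoints are assigned $\pi_v(q)$ and $\pi_v(r)$, which are equivalent by Lemma~\ref{lem:cuts}(3). As $t$ is connected, the first claim follows.

The two sides of a mark are assigned inequivalent sets, so they lie on different tracks. The two tracks which an edge crosses between consecutive marks are different too, since they border webs with different labels. Thus the path traced by $pq$ in $\mathcal T$ does not backtrack.
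\end{proof}

We write $D(t)$ for the union of the sets assigned to the points of $t$. By Lemmas~\ref{lem:class} and~\ref{lem:track} it has diameter at most $M$ in the link of $v$.

\subsection{The framing}

\begin{prop}[Existence of a tame framing]\label{prop:oneended}
Suppose that $G$ is one-ended and acts on a systolic complex $Y$ with vertex stabilizers of order at most $N$. Then the action has a $72NT$-tame framing.
\end{prop}
\begin{proof}
The group $G$ fixes a vertex $U$ of $\mathcal T$. Since $G$ is infinite, $U$ is a region different from all $R_p$. Let $t(p)$ be the last track and $w(p)$ the last web on the geodesic of $\mathcal T$ from $R_p$ to $U$. Let $f'(p)$ be the label of $w(p)$. These assignments are equivariant. Call an edge $pq$ of $\K$ \emph{inner} if $w(p)=w(q)$, and \emph{outer} otherwise.

\emph{Claim: For an inner edge $pq$ we have $f(p)=f(q)$ and $t(p)=t(q)$. An outer edge $pq$ is cut only at the two distinct vertices $f(p)$ and $f(q)$, and satisfies $f'(p)=f(p)$ and $\pi_{f(p)}(q)\subseteq D(t(p))$.}

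For an inner edge we have $f'(p)=f'(q)$, and $t(p)=t(q)$ because only one edge of $\mathcal T$ joins $w(p)$ to $U$. For an outer edge the geodesic from $R_p$ to $R_q$ passes consecutively through $w(p)$, $U$ and $w(q)$. By Lemma~\ref{lem:track} the vertices $f'(p)$ and $f'(q)$ are then the labels of two consecutive marks on $pq$. So they lie in this order on a geodesic from $f(p)$ to $f(q)$. In both cases
\[
d(f'(p),f'(q))\leq d(f(p),f(q)).
\]
As $f$ minimizes \eqref{eq:length}, equality holds for every edge. For an inner edge this means $f(p)=f(q)$. For an outer edge it means $f'(p)=f(p)$ and $f'(q)=f(q)$. The first and the last mark of $pq$ are then consecutive, and $pq$ crosses $t(p)$ directly after the first mark. This proves the claim.

Let $p$ be any vertex of $\K$. The map $w$ is not constant, because webs have finite stabilizers. So there is a possibly trivial path of inner edges from $p$ to a vertex $p'$ which lies on an outer edge $p'q'$. By the claim $f(p)=f(p')\neq f(q')$ and $t(p)=t(p')$. Hence $D(t(p))$ lies in the link of $f(p)$ and contains $\pi_{f(p)}(q')$, which consists of vertices of $Y$. We can therefore choose equivariantly a vertex $\xi(p)\in D(t(p))$ of $Y$. Then $(f,\xi)$ is a framing.

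It remains to bound the diameter of $A=\Pi_v(p)\cup\Pi_v(q)$ for an edge $pq$ and a vertex $v$. Distances between vertices of $Y$ are the same in the links of $Y$ and of $Y^+$. Suppose first that $pq$ is inner. If $v\neq f(p)$, then $A=\pi_v(f(p))$ has diameter at most $4$. If $v=f(p)$, then $A=\{\xi(p),\xi(q)\}\subseteq D(t(p))$. Suppose now that $pq$ is outer. If $v\notin\{f(p),f(q)\}$, then $pq$ is not cut at $v$, and $\diam_vA=\angle_v(p,q)\leq M$. If $v=f(p)$, then $A=\{\xi(p)\}\cup\pi_v(q)\subseteq D(t(p))$, and the case $v=f(q)$ is symmetric. In all cases $\diam_vA\leq M$.
\end{proof}

\section{Tame framings for groups with property $\FR$}\label{sec:FR}

We now allow arbitrary stabilizers. We will use an elementary fact about a connected graph, finite or not. The relation of being equal or lying on a common cycle is an equivalence relation on its edges, whose classes are called \emph{blocks}. The bipartite incidence graph of vertices and blocks is a tree.

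\begin{prop}[Uniform tameness]\label{prop:FR}
Suppose that $G$ has property $\FR$. Then there is an $M\geq5$ such that every action of $G$ on a $7$-systolic complex either fixes a vertex or has an $M$-tame framing.
\end{prop}
\begin{proof}
Suppose not. Then for each $n$ the group $G$ acts on a $7$-systolic complex $Y^{n}$ with no fixed vertex and no $n$-tame framing. Fix a finite generating set $S$ of $G$ and a nonprincipal ultrafilter $\omega$ on the natural numbers. Choose a vertex $x_n$ of $Y^n$ which minimizes $\max_{s\in S}d(x_n,sx_n)$, and let $L_n\geq1$ be the minimum.

\emph{Step 1: $L_n$ is bounded on a set of indices belonging to $\omega$.}
Otherwise we rescale the $1$-skeleton of $Y^n$ by $1/L_n$ and take the ultralimit with base points $x_n$. By Proposition~\ref{prop:global} the limit is a geodesic $0$-hyperbolic space, that is, a real tree. The group $G$ acts on it by isometries. By the choice of $L_n$ every point is moved a distance of at least $1$ by some element of $S$. This contradicts property $\FR$.

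\emph{Step 2: An invariant block.}
Define a graph $\Gamma$ as follows. Its vertices are the sequences $(y_n)$ of vertices $y_n\in Y^n$ for which $d(x_n,y_n)$ is bounded on a set belonging to $\omega$. Two sequences are identified if they agree for $\omega$-almost all $n$, and are adjacent if their terms are adjacent for $\omega$-almost all $n$. The graph $\Gamma$ is connected, and $G$ acts on it by Step~1. No vertex $(y_n)$ is fixed, as otherwise $S$ would fix $y_n$ for $\omega$-almost all $n$. By property $\FR$ the group $G$ fixes a vertex of the incidence tree of $\Gamma$. So it preserves a block $B$.

\emph{Step 3: The framings.}
Choose an oriented edge of $B$ and represent it by oriented edges $e_n$ of $Y^n$. Fix representatives $p_i$ of the orbits of vertices of $\K$, and define a framing $(f,\xi)$ in $Y^n$ by sending $gp_i$ to $ge_n$. Any two translates of the chosen edge lie in $B$, and $\K$ has finitely many orbits of edges. Hence there is an $\ell\geq1$ such that the following holds for $\omega$-almost all $n$. For every edge $pq$ of $\K$, the edges of $Y^n$ assigned to $p$ and $q$ coincide up to orientation or lie on a common cycle of length at most $\ell$. Fix such an $n$ with $n\geq4\ell$.

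Let $pq$ be an edge of $\K$ and $v$ a vertex of $Y^n$. Put $z(p)=f(p)$ if $v\neq f(p)$, and $z(p)=\xi(p)$ otherwise. Define $z(q)$ in the same way. Then $\Pi_v(p)=\pi_v(z(p))$ and $\Pi_v(q)=\pi_v(z(q))$. An edge or a cycle remains connected when one vertex is removed. So $z(p)$ and $z(q)$ are joined by a path of length at most $\ell$ which misses $v$. Lemma~\ref{lem:angle}, applied to each edge of this path, gives $\angle_v(z(p),z(q))\leq4\ell\leq n$. Thus the framing is $n$-tame, a contradiction.
\end{proof}

\section{Face complexes: Turning simplices into vertices}\label{sec:face}

Let $X$ be a $k$-systolic complex. We regard simplices as nonempty finite sets of vertices.

\begin{definition}[Face complexes]
For $j\geq0$ let $F_j$ be the flag complex whose vertices are the simplices of $X$ of dimension at least $j$, two of them being adjacent if their union is a simplex of $X$.
\end{definition}

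The complex $F_0$ is the face complex of $X$, and it contains $X$ as a full subcomplex. The next lemma is known, see \cite[Appendix~B]{JS10}. We include its short proof.

\begin{lemma}[Largeness]\label{lem:face}
Each $F_j$ is $k$-large.
\end{lemma}
\begin{proof}
Since $F_j$ is a full subcomplex of $F_0$, we may assume $j=0$. Suppose that $F_0$ contains a cycle $(\sigma_0,\dots,\sigma_{m-1})$ without diagonals, where $4\leq m<k$. Choose one for which $\sum|\sigma_i|$ is minimal. As $X$ is $k$-large, not all $\sigma_i$ are vertices of $X$, and we may assume $|\sigma_0|\geq2$. Since $X$ is flag and $\sigma_0\cup\sigma_2$ is not a simplex, there is a vertex $u\in\sigma_0$ such that $\{u\}\cup\sigma_2$ is not a simplex. Let $i\geq3$ be minimal such that $\{u\}\cup\sigma_i$ is a simplex. Such an $i\leq m-1$ exists because $u\in\sigma_0$. We have $\{u\}\neq\sigma_1$ since $\sigma_1\cup\sigma_2$ is a simplex, and $\{u\}\neq\sigma_i$ since $\sigma_{i-1}\cup\sigma_i$ is one. So $(\{u\},\sigma_1,\dots,\sigma_i)$ is a cycle without diagonals of length between $4$ and $m$. This contradicts minimality.
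\end{proof}

\begin{lemma}[Raising the dimension]\label{lem:raise}
There is a continuous map $F_j^\circ\to F_{j+1}$ which commutes with all automorphisms of $X$.
\end{lemma}
\begin{proof}
Let $Z$ be the subcomplex of the barycentric subdivision of $F_j$ spanned by the barycenters of the simplices of positive dimension. Radial projection away from the vertices of $F_j$ retracts $F_j^\circ$ onto $Z$. A vertex of $Z$ corresponds to a simplex $\{\sigma_0,\dots,\sigma_m\}$ of $F_j$ with $m\geq1$. We send it to $\sigma_0\cup\dots\cup\sigma_m$. This is a simplex of $X$ by flagness. It has dimension at least $j+1$, because it contains two different simplices of dimension at least $j$. The vertices of a simplex of $Z$ are sent to nested simplices of $X$, so we obtain a simplicial map $Z\to F_{j+1}$. Both maps are natural.
\end{proof}

\begin{prop}[An action without tame framings]\label{prop:descent}
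Let $M\geq5$ and $k>3M$, and let $G$ act on a finite-dimensional $k$-systolic complex $X$. Then $G$ acts on a $k$-systolic complex $Y$ in such a way that
\begin{enumerate}
\item the stabilizer of each vertex of $Y$ stabilizes a simplex of $X$, and
\item the action on $Y$ has no $M$-tame framing.
\end{enumerate}
\end{prop}
\begin{proof}
Since $X$ is connected and simply connected and $G$ acts freely on the simplices of $\K$, there is a continuous equivariant map $\K\to X\subseteq F_0$. On the other hand $F_j$ is empty for $j>\dim X$. So there is a largest $j$ for which a continuous equivariant map $\phi\colon\K\to F_j$ exists.

The component of $F_j$ containing the image of $\phi$ is $G$-invariant. Let $Y$ be its universal cover, which is $k$-systolic by Lemma~\ref{lem:face}. Lift $\phi$ to $\tilde\phi\colon\K\to Y$. Each $g\in G$ has a unique lift $\tilde g$ to an automorphism of $Y$ with $\tilde g\circ\tilde\phi=\tilde\phi\circ g$. By uniqueness these lifts define an action of $G$ on $Y$ for which the covering map is equivariant. This gives (1).

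If this action had an $M$-tame framing, then Proposition~\ref{prop:avoid} and Lemma~\ref{lem:raise} would give continuous equivariant maps
\[
\K\longrightarrow Y^\circ\longrightarrow F_j^\circ\longrightarrow F_{j+1}.
\]
This is impossible by the choice of $j$.
\end{proof}

The proof above is the only place where the dimension enters. The following example shows that finite dimension is needed in Theorems~\ref{thm:bound} and~\ref{thm:fixed}.

\begin{example}\label{ex:infinite}
Let $X$ be the flag complex with vertex set $\R$ in which $x$ and $y$ are adjacent if $0<|x-y|<1$. In any cycle the two neighbors of the smallest vertex are adjacent. So $X$ is simply connected and $k$-systolic for all $k$. A subgroup of $\R$ isomorphic to $\mathbb Z^2$ acts on $X$ by translations, with trivial simplex stabilizers.

Now let $H=\langle a,b,c\mid a^2=b^3=c^7=abc\rangle$ be the preimage of the orientation preserving $(2,3,7)$ triangle group in the universal cover of $\mathrm{PSL}_2(\R)$. It acts on $\R$ by increasing homeomorphisms, and the central element $z=abc$ acts as a unit translation. Hence $H$ acts on $X$ with unbounded orbits. Nevertheless $H$ has property $\FR$. Indeed, $H$ is perfect and so acts trivially on every invariant line of a real tree. Thus $z$ has no axis, and its fixed points form a nonempty invariant subtree. On this subtree $a$, $b$ and $ab$ have finite order, so $a$ and $b$ have a common fixed point.
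\end{example}

\section{Proofs of the main theorems}\label{sec:proof}

We can now combine the results of the last three sections. For convenience we repeat the statements.

\BoundThm*

\begin{proof}
Let $K$ be the given $2$-complex and put $M=72NT$. Suppose that $k>216NT=3M$. By Proposition~\ref{prop:descent} the group $G$ acts on a $k$-systolic complex with vertex stabilizers of order at most $N$ and without an $M$-tame framing. This contradicts Proposition~\ref{prop:oneended}.
\end{proof}

\FixedThm*

\begin{proof}
Suppose first that $G$ is finitely presented and has property $\FR$. Choose $K$ as in Notation~\ref{not:K}, take $M$ from Proposition~\ref{prop:FR}, and let $k>3M$. Let $G$ act on a finite-dimensional $k$-systolic complex $X$, and let $Y$ be given by Proposition~\ref{prop:descent}. The complex $Y$ is $7$-systolic and the action has no $M$-tame framing. So $G$ fixes a vertex of $Y$, and therefore stabilizes a simplex of $X$.

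A discrete group with property (T) is a quotient of a finitely presented group with property (T) by a theorem of Shalom \cite[Thm.~6.7]{Shalom}. Property (T) implies property $\FR$, see \cite[Chapter~6]{HV}. As the conclusion passes to quotients, the second case follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A group is finitely generated and virtually free if and only if it is the fundamental group of a finite graph of finite groups \cite{KPS}. Such a group acts properly and cocompactly on a tree, so it is $k$-systolic for all $k$.

Conversely, suppose that $G$ is $k$-systolic for all $k$. Then $G$ is hyperbolic by Proposition~\ref{prop:global}. In particular it is finitely presented, and the orders of its finite subgroups are bounded by some $N$. By Dunwoody's accessibility theorem \cite{Dunwoody}, $G$ is the fundamental group of a finite graph of groups with finite edge groups in which every vertex group is finite or one-ended. The vertex groups are finitely presented because the edge groups are finite. For every $k$ each vertex group acts on a finite-dimensional $k$-systolic complex with simplex stabilizers of order at most $N$. By Theorem~\ref{thm:bound} none of them is one-ended. So they are all finite, and $G$ is virtually free.
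\end{proof}

\end{document}
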